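\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{De}{Definition}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Pl}{Proposition}
\newcommand{\ir}{[0,T]\times \mathbb{R}^{n}}

\begin{document}
\title{Finite-Dimensional Approach to Minimax Solutions of First-Order Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Averboukh's theorem that the first-order mean field game system has a minimax solution. The assumptions are those of the original theorem: the dynamics is nonlinear and depends on the distribution of players, no convexity is imposed, and the initial distribution may have atoms. We distribute the players among finitely many initial states and finitely many piecewise constant controls, find equilibrium weights by Brouwer's theorem, and pass to the limit. The proof needs no relaxed controls, measurable selection or disintegration, and no fixed point theorem for multivalued maps or in infinite dimensions.
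\end{abstract}

{\small \noindent\textbf{Keywords:} mean field games, Hamilton--Jacobi equations, minimax solution, Wardrop equilibrium, Brouwer's theorem.

\vspace{6pt}\noindent\textbf{AMS 2020 Subject Classification.} 49N80, 91A16, 35F21, 49L25.}

\section{Introduction}

Mean field games (MFG) go back to J.-M.~Lasry and P.-L.~Lions \cite{LL} and to M.~Huang, R.P.~Malham\'e and P.E.~Caines \cite{HMC}. They model a large population of identical players who interact through the distribution of their states. An equilibrium is described by a Hamilton--Jacobi equation for the value function, coupled with a kinetic equation for the distribution.

In the first-order case the value function is usually nonsmooth, and an atom of the distribution may split among several optimal trajectories. To cover this case, Yu.~Averboukh \cite{Av} introduced minimax solutions of the MFG system. The Hamilton--Jacobi equation is understood in the sense of Subbotin \cite{Sub}, and the distribution is generated by a measure on trajectories that stay in the graph of the value function. The main theorem of \cite{Av} (Theorem~2 in the first arXiv version) states that such a solution exists.

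The proof in \cite{Av} replaces controls by control measures and considers a game with a continuum of players, whose strategy profiles are measures on the space of players and control measures. It constructs best replies by measurable selection, checks that the best reply map has a closed graph, and applies the Kakutani--Fan--Glicksberg theorem. A multivalued fixed point argument on a space of measures is the standard route to results of this kind. It is used for static games in \cite{MC}, with measures on arcs in \cite{CC}, \cite{MS}, and with relaxed controls in \cite{La}, \cite{DT}.

Another route is approximation. Solutions of first-order games arise as limits of solutions of stochastic games \cite{Av2}, and as limits of $N$-player equilibria, which in \cite{FS} are again obtained by the Kakutani--Fan--Glicksberg theorem. The works closest to ours are those of Hadikhanloo and Silva \cite{HS} and of Gianatti and Silva \cite{GS}. They pass to the limit in games on space-time grids, of the type solved in \cite{GMS} by Brouwer's theorem. In \cite{HS} the players control their velocities, and an entropy penalty makes the discrete best reply unique. In \cite{GS} the dynamics is affine in the control.

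In this paper we prove the theorem of \cite{Av} under its original assumptions by a simpler approximation. We use neither a grid nor a penalty. We keep the exact dynamics and fix finitely many initial states and finitely many controls. The only unknown is then the matrix of masses assigned to the pairs (state, control). This matrix determines the trajectories and the outcomes through an ordinary differential equation, and Brouwer's theorem gives a matrix for which only the best controls are used. One monotonicity property shows that limits of almost optimal trajectories lie in the graph of the value function. This yields both the Hamilton--Jacobi part and the kinetic part of the definition. Besides Brouwer's theorem, we use only basic facts on Lipschitz differential equations, the Arzel\`a--Ascoli theorem, and basic facts on probability measures on a compact metric space.

The separate tools are classical, and our contribution is the reduction that combines them. The finite problem is a traffic equilibrium in the sense of Wardrop \cite{War}. It was written as a variational inequality by Smith \cite{Sm}, and we solve it by the usual projection map \cite[Chapter~I]{KS}. The finite covering that selects the controls is familiar from approximate selection theorems \cite{AC}. Section~\ref{sec_value} consists of standard arguments from dynamic programming and differential inclusions \cite{AC}, \cite{Sub}, which we give in full.

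Sections \ref{sec_setting} and \ref{sec_minimax} contain the assumptions and the definition of a solution. In Section~\ref{sec_value} we study one player in a given field, and in Section~\ref{sec_finite} we solve the finite problem. The existence theorem is proved in Section~\ref{sec_existence}. Section~\ref{sec_converse}, which is not part of the proof, shows that the theorem in turn implies Brouwer's theorem.

\section{Setting the Problem}\label{sec_setting}
\subsection{Mean Field Game System}

The unknowns are a function $V:\ir\to\mathbb{R}$ and a flow $\mu[t]$, $t\in[0,T]$, of probability measures on $\mathbb{R}^n$. Formally, they satisfy
\begin{align}
&\frac{\partial V}{\partial t}+H(t,x,\mu[t],\nabla V)=0, && V(T,\cdot)=\sigma(\cdot,\mu[T]),\label{HJ}\\
&\frac{\partial \mu}{\partial t}+\mathrm{div}\Bigl(\mu\,\frac{\partial H}{\partial p}(t,x,\mu[t],\nabla V)\Bigr)=0, && \mu[0]=m_0,\label{kin}
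\end{align}
where
$$H(t,x,m,p)\triangleq\max_{u\in P}\,[\langle p,f(t,x,m,u)\rangle-g(t,x,m,u)].$$

\subsection{Notions and Assumptions}

For a metric space $S$, let $\mathcal{P}(S)$ be the set of Borel probability measures on $S$ with finite first moment. It carries the Kantorovich--Rubinstein distance
$$W(m,m')\triangleq\sup\Bigl\{\int_S\phi\,d(m-m'):\ \phi\mbox{ is $1$-Lipschitz}\Bigr\}.$$
If $S$ is compact, then $\mathcal{P}(S)$ is compact, $W$ metrizes weak convergence, and the finitely supported measures are dense \cite[Chapter~6]{Vil}. We write $h\#m$ for the image of $m$ under a map $h$.

A \emph{field} is a continuous map $\mu:[0,T]\to\mathcal{P}(\mathbb{R}^n)$. The fields form a metric space $\mathcal{M}$ with the distance $\mathcal{W}(\mu,\nu)\triangleq\max_tW(\mu[t],\nu[t])$. Points of $\mathbb{R}^{n+1}$ are written as $w=(x,z)$, with the norm $\|x\|+|z|$. Curves in $\mathbb{R}^{n+1}$ are compared in the uniform norm, and $e_t(x(\cdot),z(\cdot))\triangleq x(t)$.

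The assumptions are those of \cite{Av}:
\begin{enumerate}
\item $P$ is a nonempty compact metric space;
\item the functions $f$, $g$ and $\sigma$ are continuous;
\item $\|f(t,x,m,u)-f(t,x',m',u)\|\le L\|x-x'\|+LW(m,m')$ for some constant $L$;
\item $m_0$ has compact support $G_0$.
\end{enumerate}

Put $C_0\triangleq\max_{t,u}\|f(t,0,\delta_0,u)\|$, where $\delta_y$ is the Dirac measure at $y$. Then
\begin{equation}\label{growth}
\|f(t,x,m,u)\|\le C_0+L\|x\|+L\int_{\mathbb{R}^n}\|y\|\,m(dy).
\end{equation}
Let $G\subset\mathbb{R}^n$ be the closed ball centered at the origin of radius
$$R\triangleq\bigl(\max_{y\in G_0}\|y\|+C_0T\bigr)e^{2LT},$$
and let $K$ be the maximum of $\|f\|+|g|+|\sigma|$ on $[0,T]\times G\times\mathcal{P}(G)\times P$. Denote by $\Gamma$ the set of $K$-Lipschitz curves $(x(\cdot),z(\cdot)):[0,T]\to G\times\mathbb{R}$ with $|z(T)|\le K$. It is compact by the Arzel\`a--Ascoli theorem.

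For $\chi\in\mathcal{P}(\Gamma)$ put $\mu^\chi[t]\triangleq e_t\#\chi$. The definition of $W$ gives
$$W(\mu^\chi[t],\mu^{\chi'}[t'])\le K|t-t'|+W(\chi,\chi').$$
So $\chi\mapsto\mu^\chi$ is a continuous map into $\mathcal{M}$, and its image
$$\mathcal{M}'\triangleq\{\mu^\chi:\chi\in\mathcal{P}(\Gamma)\}$$
is compact.

\section{Minimax Solution}\label{sec_minimax}

We recall the definition from \cite{Av}, using the explicit differential inclusions proposed there. Put $F\triangleq(f,g)$ and
$$E^-(t,x,m)\triangleq\mathrm{co}\{F(t,x,m,u):u\in P\}.$$
This set is convex and compact. A set $D\subset[0,T]\times\mathbb{R}^{n+1}$ is \emph{viable} under a differential equation or inclusion if from every point $(s,y,c)\in D$ there starts an absolutely continuous solution on $[s,T]$ whose graph lies in $D$.

Given a field $\mu$, a continuous function $V$ is a \emph{minimax solution of} (\ref{HJ}) if
\begin{itemize}
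\item[(i)] $V(T,\cdot)=\sigma(\cdot,\mu[T])$;
\item[(ii)] the epigraph of $V$ is viable under $(\dot x,\dot z)=F(t,x,\mu[t],a)$ for each $a\in P$;
\item[(iii)] the hypograph of $V$ is viable under
\begin{equation}\label{incl}
(\dot x,\dot z)\in E^-(t,x,\mu[t]).
\end{equation}
\end{itemize}
Let $\mathcal{S}[V,\mu]$ be the set of solutions of (\ref{incl}) on $[0,T]$ such that $z(t)=V(t,x(t))$ for all $t$.

\begin{De}[\cite{Av}]\label{def}
A pair $(V,\mu)\in C(\ir)\times\mathcal{M}$ is called a minimax solution of system (\ref{HJ}), (\ref{kin}) if
\begin{enumerate}
\item $V$ is a minimax solution of (\ref{HJ}) for the field $\mu$;
\item $\mu[0]=m_0$;
\item some probability measure $\chi$ on $\mathcal{S}[V,\mu]$ satisfies $e_t\#\chi=\mu[t]$ for all $t\in[0,T]$.
\end{enumerate}
\end{De}

\section{Properties of the Value Function}\label{sec_value}

Let $\mathcal{U}$ be the set of piecewise constant controls $u:[0,T]\to P$. We need no topology on it. A position $(s,y)\in\ir$, a control $u\in\mathcal{U}$ and a field $\mu\in\mathcal{M}'$ generate a unique curve $w=(x,z)$ on the whole interval $[0,T]$ such that
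\begin{equation}\label{motion}
\dot w(t)=F(t,x(t),\mu[t],u(t)),\qquad x(s)=y,\qquad z(T)=\sigma(x(T),\mu[T]).
\end{equation}
We call $w$ a \emph{motion in the field} $\mu$. It is generated by any of its positions $(t,x(t))$. The outcome and the value function are
\begin{gather*}
J(s,y,u,\mu)\triangleq z(s)=\sigma(x(T),\mu[T])-\int_s^Tg(t,x(t),\mu[t],u(t))\,dt,\\
V^\mu(s,y)\triangleq\sup_{u\in\mathcal{U}}J(s,y,u,\mu).
\end{gather*}

\begin{Lm}\label{lm_basic}
\begin{itemize}
\item[\rm(a)] For each $r$, the motions with $\|y\|\le r$ are uniformly bounded and have a common Lipschitz constant $K_r$.
\item[\rm(b)] $J(s,y,u,\mu)$ and $V^\mu(s,y)$ are finite and continuous in $(s,y,\mu)$.
\item[\rm(c)] Along any motion in the field $\mu$, the function $t\mapsto V^\mu(t,x(t))-z(t)$ is nonincreasing and vanishes at $T$.
\end{itemize}
\end{Lm}

\begin{proof}
(a) By (\ref{growth}), $\|\dot x\|\le C_0+LR+L\|x\|$. By Gronwall's inequality, $x(t)$ stays in a ball that depends only on $r$. So the arguments of $f$, $g$ and $\sigma$ stay in a fixed compact set, where these functions are bounded.

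(b) Let $(s,y,\mu)$ and $(s',y',\mu')$, with $\|y\|,\|y'\|\le r$, generate motions $(x,z)$ and $(x',z')$ under the same control $u$. Gronwall's inequality gives
$$\max_t\|x(t)-x'(t)\|\le e^{LT}\bigl(\|y-y'\|+K_r|s-s'|+LT\,\mathcal{W}(\mu,\mu')\bigr).$$
The functions $g$ and $\sigma$ are bounded and uniformly continuous on the compact set from (a). Hence, for $\|y\|\le r$, the function $J$ has a bound and a modulus of continuity in $(s,y,\mu)$ that do not depend on $u$. The supremum over $u$ inherits both.

(c) Let the motion have control $u$, and take $t<t'$ and $u'\in\mathcal{U}$. From the position $(t,x(t))$, use $u$ until time $t'$ and $u'$ afterwards. This gives
$$V^\mu(t,x(t))\ge J(t',x(t'),u',\mu)-(z(t')-z(t)).$$
Taking the supremum over $u'$ proves the monotonicity. Finally, $V^\mu(T,\cdot)=\sigma(\cdot,\mu[T])$ by definition.
\end{proof}

\begin{Lm}\label{lm_limit}
Let $\mu_k\to\mu$ in $\mathcal{M}'$, and let motions $w_k=(x_k,z_k)$ in the fields $\mu_k$ converge uniformly to $w=(x,z)$. Then $w$ solves (\ref{incl}). If, in addition, $z(s)\ge V^\mu(s,x(s))$ for some $s$, then $z(t)=V^\mu(t,x(t))$ for all $t\in[s,T]$.
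\end{Lm}

\begin{proof}
By Lemma \ref{lm_basic}(a), $w$ is Lipschitz. Fix $t<T$ at which $\dot w(t)$ exists, and let $E_\varepsilon$ be the closed $\varepsilon$-neighborhood of $E^-(t,x(t),\mu[t])$. Since $F$ is continuous and $P$ is compact, there is $h_0>0$ such that $\dot w_k\in E_\varepsilon$ a.e.\ on $[t,t+h_0]$ for all large $k$. The set $E_\varepsilon$ is closed and convex, so
$$\frac{w_k(t+h)-w_k(t)}{h}\in E_\varepsilon,\qquad 0<h\le h_0.$$
Letting $k\to\infty$, then $h\to0$, then $\varepsilon\to0$, we obtain (\ref{incl}).

By Lemma \ref{lm_basic}(b), the function $V^\mu(t,x(t))-z(t)$ is the pointwise limit of $V^{\mu_k}(t,x_k(t))-z_k(t)$. By Lemma \ref{lm_basic}(c), it is therefore nonincreasing and vanishes at $T$. If it is nonpositive at $s$, then it vanishes on $[s,T]$.
\end{proof}

\begin{Pl}\label{pl_HJ}
For every $\mu\in\mathcal{M}'$, the function $V^\mu$ is a minimax solution of~(\ref{HJ}).
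\end{Pl}

\begin{proof}
Continuity and (i) have already been shown. Adding a constant to $z$ takes solutions to solutions, so it suffices to check (ii) and (iii) at points $(s,y,V^\mu(s,y))$ of the graph.

For (ii), take the motion through $(s,y)$ with $u\equiv a$, and shift $z$ so that $z(s)=V^\mu(s,y)$. By Lemma \ref{lm_basic}(c), $z(t)\ge V^\mu(t,x(t))$ for $t\ge s$.

For (iii), take motions through $(s,y)$ with $z_k(s)\to V^\mu(s,y)$. By Lemma \ref{lm_basic}(a), a subsequence converges uniformly. By Lemma \ref{lm_limit} with $\mu_k=\mu$, the limit solves (\ref{incl}) and stays in the graph of $V^\mu$ on $[s,T]$.
\end{proof}

\section{Games with Finitely Many Trajectories}\label{sec_finite}

The next statement is the only step of the proof that uses a fixed point theorem. Brouwer's theorem says that a continuous map of a nonempty convex compact subset of a Euclidean space into itself has a fixed point.

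\begin{Pl}\label{pl_finite}
Let $\varepsilon>0$, and let $m\in\mathcal{P}(G_0)$ have finite support. Then there is a finitely supported $\chi\in\mathcal{P}(\Gamma)$ such that $\mu^\chi[0]=m$ and every atom $(x(\cdot),z(\cdot))$ of $\chi$ is a motion in the field $\mu^\chi$ with
\begin{equation}\label{almost}
z(0)\ge V^{\mu^\chi}(0,x(0))-\varepsilon.
\end{equation}
\end{Pl}

\begin{proof}
First we choose the controls. By Lemma \ref{lm_basic}(b), the sets
$$\{(y,\mu):J(0,y,u,\mu)>V^\mu(0,y)-\varepsilon\},\qquad u\in\mathcal{U},$$
form an open cover of the compact space $G_0\times\mathcal{M}'$. Hence there are $u_1,\dots,u_l\in\mathcal{U}$ such that
\begin{equation}\label{cover}
\max_{j}J(0,y,u_j,\mu)>V^\mu(0,y)-\varepsilon\qquad\mbox{for all }y\in G_0,\ \mu\in\mathcal{M}'.
\end{equation}

Write $m=\sum_{i=1}^N a_i\delta_{y_i}$ with $y_i\in G_0$, and consider the polytope
$$Q\triangleq\Bigl\{q\in\mathbb{R}^{N\times l}:\ q_{ij}\ge0,\ \ \sum_{j}q_{ij}=a_i\mbox{ for all }i\Bigr\}.$$
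The number $q_{ij}$ is the mass of the players who start at $y_i$ and use $u_j$. For $q\in Q$ consider the finite system
\begin{equation}\label{ode}
\dot x_{ij}=f(t,x_{ij},\nu_q[t],u_j(t)),\quad x_{ij}(0)=y_i,\quad\mbox{where }\ \nu_q[t]\triangleq\sum_{i,j}q_{ij}\delta_{x_{ij}(t)}.
\end{equation}
The definition of $W$ gives
$$W\Bigl(\sum q_{ij}\delta_{x_{ij}},\sum q'_{ij}\delta_{x'_{ij}}\Bigr)\le\max\|x_{ij}-x'_{ij}\|+\sum|q_{ij}-q'_{ij}|\,\|x'_{ij}\|.$$
So the right-hand side of (\ref{ode}) is Lipschitz in $(x_{ij})$, uniformly in $t$ and $q$. It is also jointly continuous on each time interval where all the $u_j$ are constant. Therefore (\ref{ode}) has a unique solution on $[0,T]$. This solution, and with it the field $\nu_q$, depends continuously on $q$.

By (\ref{growth}), the function $\rho(t)\triangleq\max_{i,j}\|x_{ij}(t)\|$ satisfies
$$\rho(t)\le\rho(0)+\int_0^t(C_0+2L\rho(\tau))\,d\tau,$$
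and hence $\rho\le R$. Define $z_{ij}$ by (\ref{motion}) with $x=x_{ij}$, $u=u_j$ and $\mu=\nu_q$. By the choice of $K$, the curves $w_{ij}\triangleq(x_{ij},z_{ij})$ belong to $\Gamma$. The measure
$$\chi_q\triangleq\sum_{i,j}q_{ij}\delta_{w_{ij}}\in\mathcal{P}(\Gamma)$$
satisfies $\mu^{\chi_q}=\nu_q$. Thus $\nu_q\in\mathcal{M}'$, $\nu_q[0]=m$, and each $w_{ij}$ is a motion in the field $\nu_q$. By Lemma \ref{lm_basic}(b), the matrix $c(q)$ of outcomes
$$c_{ij}(q)\triangleq z_{ij}(0)=J(0,y_i,u_j,\nu_q)$$
is continuous in $q$.

Let $\mathrm{pr}_Q$ be the Euclidean projection onto $Q$. By Brouwer's theorem, the map
$$q\mapsto\mathrm{pr}_Q(q+c(q))$$
has a fixed point $q\in Q$. By the characterization of the projection onto a convex set, $\langle c(q),q'-q\rangle\le0$ for all $q'\in Q$. Let $q'$ be obtained from $q$ by moving the mass $q_{ij}$ to the entry $(i,j')$. We get $q_{ij}(c_{ij'}(q)-c_{ij}(q))\le0$. So, whenever $q_{ij}>0$,
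$$z_{ij}(0)=\max_{j'}J(0,y_i,u_{j'},\nu_q)>V^{\nu_q}(0,y_i)-\varepsilon$$
by (\ref{cover}). The measure $\chi=\chi_q$ has the required properties.
\end{proof}

\section{Existence of the Minimax Solution}\label{sec_existence}

\begin{Th}[Averboukh \cite{Av}]\label{th_main}
Under assumptions 1--4, system (\ref{HJ}), (\ref{kin}) has a minimax solution.
\end{Th}

\begin{proof}
Choose finitely supported measures $m_k\to m_0$ in $\mathcal{P}(G_0)$. Let $\chi_k$ be given by Proposition \ref{pl_finite} for $m=m_k$ and $\varepsilon=1/k$. Since $\mathcal{P}(\Gamma)$ is compact, we may assume that $\chi_k\to\chi$. Put
$$\mu_k\triangleq\mu^{\chi_k},\qquad \mu\triangleq\mu^\chi,\qquad V\triangleq V^\mu.$$
Then $\mu_k\to\mu$, and so $\mu[0]=m_0$. By Proposition \ref{pl_HJ}, $V$ is a minimax solution of (\ref{HJ}). It remains to show that $\mathrm{supp}(\chi)\subset\mathcal{S}[V,\mu]$.

Let $w=(x,z)\in\mathrm{supp}(\chi)$. Every open ball $O$ centered at $w$ satisfies $\liminf_k\chi_k(O)\ge\chi(O)>0$. Hence there are atoms $w_k=(x_k,z_k)$ of $\chi_k$ that converge to $w$. Each $w_k$ is a motion in the field $\mu_k$. By (\ref{almost}) and Lemma \ref{lm_basic}(b),
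$$z(0)=\lim_kz_k(0)\ge\lim_kV^{\mu_k}(0,x_k(0))=V(0,x(0)).$$
Lemma \ref{lm_limit} with $s=0$ gives $w\in\mathcal{S}[V,\mu]$.
\end{proof}

\section{Equivalence with Brouwer's Theorem}\label{sec_converse}

The one deep result used above is already contained in the statement being proved. The argument is in the spirit of Uzawa's equivalence theorem for competitive equilibria \cite{Uz}.

\begin{Pl}
Theorem \ref{th_main} implies that every continuous map $\Phi$ of the closed unit ball $B\subset\mathbb{R}^n$ into itself has a fixed point.
\end{Pl}

\begin{proof}
Take $T=1$, $P=B$, $f=u$, $g=0$, $m_0=\delta_0$ and
$$\sigma(x,m)=-\|x-\Phi(b(m))\|,\qquad b(m)\triangleq\int_{\mathbb{R}^n}\mathrm{pr}_B(y)\,m(dy).$$
Let $V$, $\mu$ and $\chi$ be as in Definition \ref{def}, and put $a\triangleq\Phi(b(\mu[1]))$. Conditions (i) and (ii) give $V(0,0)\ge V(1,a)=0$. For $\chi$-almost every curve, $x(0)=0$ and $z$ is constant, so
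$$-\|x(1)-a\|=V(1,x(1))=V(0,0)\ge0.$$
Thus $\mu[1]=\delta_a$, and therefore $a=\Phi(a)$.
\end{proof}

\end{document}
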